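# State-Independent Quantum Key Distribution from Every Violation of the Time-like Bell-CHSH Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum key distribution protocol is constructed in which the sender prepares nothing. She makes one of two projective measurements on a system supplied by the eavesdropper and passes it on to a receiver who measures a qubit. Her observables, their dimension and the initial state are all unknown. We prove that secret key can be obtained in this setting if and only if the time-like Bell-CHSH value $S$ exceeds 2. The protocol 1) is composably secure against coherent attacks, 2) uses two-way classical communication, which is unavoidable near the threshold, and 3) never matches bases. A second protocol discards no data beyond a test sample and has a closed-form key rate. At maximal violation this rate is 0.210 bits per round, which is optimal for its measurements.

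## 1. Introduction

Quantum key distribution (QKD) lets two parties, Alice and Bob, turn quantum signals and public discussion into a key hidden from an eavesdropper, Eve. In BB84 [1], security rests on trusted state preparation. In Ekert's protocol [2], it is tested with a Bell inequality on entangled pairs.

Brukner, Taylor, Cheung and Vedral (BTCV) [3] observed that successive measurements on one qubit violate an inequality of Bell-CHSH form, whatever the initial state. Shenoy et al. [4] added this test to BB84. They found that the violation matches the security condition for individual attacks on a trusted source, and they also treated one device attack. Sandhir [5] proposed dropping state preparation altogether, in a protocol with two-way communication and no basis matching. That work keeps the qubits' origin inside Alice's laboratory and leaves a detailed security proof open. As Section 3.1 shows, its public messages reveal the key.

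Other approaches weaken the trust placed in the source. Plug-and-play systems accept untrusted light but trust the modulator [6]. Semi-device-independent protocols bound the dimension of the source [7] or the information it leaks. The recent leakage-based protocols of [8] tolerate visibility 0.84 against collective attacks. These also distrust the receiver, so their model and ours are incomparable. To our knowledge, no security proof at any value of $S$ is available for a sender who only measures, once, a system that may be entangled with Eve.

Two-way communication raises the tolerable noise [9, 10], but it usually stops short of the point where the data cease to certify entanglement. For sifted BB84, the limit of classical post-processing was recently shown to be an error rate of 20%, against an entanglement limit of 25% [11, 12, 13]. Likewise, a spatial Bell violation does not suffice for standard device-independent protocols [14].

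In the time-like setting we close this gap completely. The features of our result are:

- Security against all attacks, including Eve's choice of the initial state
- No assumption on Alice's two measurements except that they are projective
- A positive key rate for every $S>2$, and no key for $S\le2$
- No basis matching, and only classical processing after the measurements

Section 2 studies the inequality when the initial state is untrusted. Section 3 gives the protocols and their security proofs. Logarithms are binary, and $h$ is the binary entropy.

## 2. The Time-like Bell-CHSH Inequality with an Untrusted State

At time $t_1$, Alice receives a system and picks $x\in\{0,1\}$ uniformly. She measures an observable $A_x$ with $A_x^2=I$ and obtains $a=\pm1$. The state is updated by the projector $(I+aA_x)/2$, and the system leaves her laboratory. At time $t_2$, Bob measures a Pauli observable $k\in\{Z,X,Y\}$ on a qubit $B$ and obtains $b=\pm1$. The BTCV expression is

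$$S=\langle A_0Z\rangle+\langle A_1Z\rangle+\langle A_0X\rangle-\langle A_1X\rangle ,$$

where each bracket is the mean of $ab$ for the indicated settings.

We write Alice's record as $m=(m_Z,m_X)=(a,(-1)^xa)$. A round with $k\in\{Z,X\}$ is *failed* if $b\ne m_k$. If $Z$ and $X$ are equally likely, such a round fails with probability

$$q=\frac{4-S}{8}.$$

Thus $S>2$ means $q<1/4$.

The *standard implementation* uses a qubit, $A_x=(Z+(-1)^xX)/\sqrt2$, and a depolarizing channel of visibility $\eta$. It gives $S=2\sqrt2\,\eta$ for every initial state.

### 2.1 Projective Measurements and a Hidden Qutrit

The following is a version of the source replacement of [15] that needs no knowledge of the source. Let $R$ be a qutrit with basis $e_0,e_1,e_2$, and set

$$|\hat m\rangle=\tfrac12(e_0+m_Ze_1+m_Xe_2),\qquad M_m=|\hat m\rangle\langle\hat m| .$$

The four operators $M_m$ sum to $I$.

**Proposition 1.** Alice's operation equals an isometry that creates $R$, followed by the measurement $\{M_m\}$ on $R$. If $R$ were measured in the basis $\{e_j\}$ instead, $e_0$ would occur with probability $1/2$ for every input.

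**Proof.** Define

$$W=e_0\otimes\frac{I}{\sqrt2}+e_1\otimes\frac{A_0+A_1}{2\sqrt2}+e_2\otimes\frac{A_0-A_1}{2\sqrt2}.$$

Since $A_x^2=I$, we have $W^\dagger W=I$. Moreover,

$$(\langle\hat m|\otimes I)W=\frac1{\sqrt2}\,\frac{I+aA_x}{2},$$

which is the Kraus operator for choosing $x$ and obtaining $a$. The Kraus operator for $e_0$ is $I/\sqrt2$. $\square$

Nothing is announced during transmission, so the measurements on $R$ and $B$ can be postponed. Any attack on $N$ rounds therefore yields a state on $(\mathbb C^3\otimes\mathbb C^2)^{\otimes N}$, of which Eve holds at most a purification. This includes adaptive attacks and observables that change between rounds.

### 2.2 Measurement by Eve between $t_1$ and $t_2$

**Proposition 2.** Let $0\le S\le2$, and consider the standard implementation with a maximally mixed input. Eve can reproduce its joint state of Alice's record and Bob's qubit while sending Bob a state that depends only on her own classical data.

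**Proof.** Eve gives Alice half of $\Phi=(|00\rangle+|11\rangle)/\sqrt2$. The vectors $\Phi,A_0\Phi,A_1\Phi$ are orthonormal. Each outcome $a$ has probability $1/2$ and leaves the state $(\Phi+aA_x\Phi)/\sqrt2$.

Eve intercepts the outgoing qubit and measures the pair with the four vectors $\frac12(\Phi+\sqrt2\,a'A_{x'}\Phi)$. These resolve the identity on the span. She obtains $(x',a')$ with probability

$$\tfrac18\left(1+\sqrt2\,aa'\delta_{xx'}\right)^2,$$

and sends Bob the eigenstate of $A_{x'}$ with eigenvalue $a'$. His average state is $\frac12(I+aA_x/\sqrt2)$, which corresponds to $S=2$. Further depolarization gives every smaller $S$. $\square$

This is an instance of two-copy phase estimation [16].

### 2.3 Short Note: Trust in Bob and the Direction of Communication

Some assumption on Bob is necessary. If Eve controlled his device, she could make it output the component $m'_k$ of her estimate above. This succeeds with probability $(3+2\sqrt2)/8+1/8=(2+\sqrt2)/4$, which fakes $S=2\sqrt2$.

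Two-way communication is also necessary near the threshold, because a party who only listens can be imitated by Eve.

Suppose Bob only listens. Eve supplies half of $\Phi$, and Alice's measurement leaves the other half in the same eigenstate as the signal. Eve depolarizes both equally and so holds a copy of Bob's state.

Suppose Alice only listens. Eve supplies a maximally mixed qubit and performs her own copy of Alice's random measurement, before or after Alice with equal probability. The later record is correlated with Bob's qubit at visibility 1, and the earlier one at visibility $1/2$. Both records thus have the same joint state with that qubit, at visibility $3/4$. With uniform settings for Alice, one-way distillation is therefore impossible for $S\le3/\sqrt2\approx2.12$.

## 3. State-Independent Key Distribution at Every Violation

### 3.1 Motivations behind the Protocol

In the protocol of [5], the strings $MU_1$, $W_1=MU_1\oplus V_1$ and $U_2$ are public. Bob hashes $U_2\oplus V_1$ to obtain his key. But

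$$U_2\oplus V_1=U_2\oplus W_1\oplus MU_1 ,$$

so a passive listener obtains the same string. In the worked example of [5], this is $000\oplus101\oplus011=110$. Unless the hash function is itself a shared secret, the key is public.

Disclosing Alice's settings and keying on her outcomes does not repair this, since Eve may hold a copy of the outgoing eigenstate. We therefore keep the settings private, an idea also used in SARG04 [17].

Our starting point is Maurer's advantage distillation [9], in which only favourable blocks are kept. For Gaussian states, Navascués et al. [18] showed that it reaches the entanglement limit against individual attacks but falls short against general ones. The reason is that Eve's uncertainty about two pure states is governed by their *squared* overlap.

To remove this loss, Bob lets his acceptance rule depend on his $Y$ outcomes through a private random number. This leaves his correlation with Alice unchanged but dephases Eve's state. The use of deliberate noise is related to [19], and the Gaussian limit below is a simple case of local asymptotic normality [20].

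### 3.2 Labelling Conventions

Let $\Gamma$ be the group of the eight signed permutations of the coordinates $(Z,X)$. An element $g$ acts on Alice's record by $m\mapsto gm$. It acts on Bob's record, viewed as a signed Bloch axis, by the rotation $g\oplus\det g$.

Relabelling the records by $g$ is equivalent to applying $1\oplus g$ to $R$ and the corresponding qubit unitary to $B$. Call a state $\rho_{RB}$ *symmetric* if it is invariant under all these operations. In particular, it is then invariant under

$$\operatorname{diag}(1,1,-1)\otimes Z\qquad\text{and}\qquad\operatorname{diag}(1,-1,1)\otimes X. \tag{1}$$

The records form three orbits: failed rounds, successful rounds, and rounds with $k=Y$. A uniformly random relabelling therefore preserves $S$ and produces a distribution of records that depends only on $S$.

### 3.3 The Assumptions

- Alice performs the operation of Section 2. Eve chooses the system, its dimension, its state and the observables, and may do so adaptively.
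- Bob measures the stated Pauli observables on a qubit supplied by Eve.
- Settings are private and random. Nothing else leaves the laboratories except authenticated public messages.

We use the usual composable definitions [21]. The correctness error $\varepsilon_{\rm cor}$ bounds the probability of accepting with different keys. The secrecy error $\varepsilon_{\rm sec}$ bounds the trace distance between the subnormalized accepted state of the key and Eve, and the corresponding state with an independent uniform key. An implementation is *honest of value $S$* if every round, conditioned on the past, has value $S$.

**Theorem 1.** Let $0\le S\le2\sqrt2$.

(a) If $S>2$, there are constants $r,c>0$ such that, for all large $N$, an $N$-round protocol produces at least $rN$ key bits with $\varepsilon_{\rm cor}+\varepsilon_{\rm sec}\le2^{-cN}$ against every attack. Every honest implementation of value $S$ is accepted with probability at least $1-2^{-cN}$.

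(b) If $S\le2$, any protocol for an $\ell$-bit key that accepts the implementation of Proposition 2 with probability $p$ has $\varepsilon_{\rm cor}+\varepsilon_{\rm sec}\ge p(1-2^{-\ell})$.

**Proof of (b).** This is the standard separability argument [22]. The attack of Proposition 2 is accepted with probability $p$. Given Eve's outcomes, the parties' data are independent. They remain so given the transcript, since each message depends only on its sender's data and earlier messages.

Eve can therefore sample a guess that agrees with one party's key as often as the other party's key does. This gives $p-\varepsilon_{\rm cor}\le2^{-\ell}p+\varepsilon_{\rm sec}$. $\square$

Part (a) follows from Propositions 3 and 4 below.

### 3.4 The Algorithm

#### 3.4.1 The Quantum Component

In each of $N$ rounds:

1. Alice receives a system, measures a random $A_x$, records $m$, and releases the system.
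2. Bob measures a uniformly random $k\in\{Z,X,Y\}$ and records $(k,b)$.

#### 3.4.2 The Classical Component

- **Step 1.** The parties permute the rounds at random and relabel each by an independent uniform $g\in\Gamma$. These choices are public.
- **Step 2.** They disclose the first $\lceil\tau N\rceil$ rounds. They divide the number of failures by the expected number of these rounds with $k\ne Y$, and abort unless the result is within $\delta$ of $q=(4-S)/8$.
- **Step 3.** They split the rest into $N'$ blocks of length $n$. A *block rule* gives one party a symbol $U$, gives the other party data $V$, and produces a public message $T$.
- **Step 4.** The holder of the string of symbols $U$ publishes a hash of it, from which the other party decodes the string. They compare a second hash and abort if the values differ.
- **Step 5.** They hash the string to $\ell$ bits.

All hash functions are drawn independently and publicly from pairwise independent families.

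The block rule for Theorem 1 has parameters

$$\lambda=\frac q{1-q}\in\left(0,\tfrac13\right),\qquad t>0,\qquad\nu=n^{-1/4}.$$

Let $\pi_t$ be the centred normal density of variance $t^2$. Alice draws a uniform $\alpha=\pm1$. Bob draws a uniform $\beta=\pm1$, and a number $y$ with density proportional to $\pi_t(y)e^{-\lambda y^2}$ on $|y|\le n^{1/16}$. They privately set

$$\theta=\frac{\alpha t}{\sqrt n},\qquad z=\frac{\beta t+iy}{\sqrt n},$$

and weight their records as in Table 1.

**Table 1. Weights assigned to one round.**

| Party | Record | Weight |
|---|---|---|
| Alice | $m_Z=+1$ | $1+\theta m_X+\nu$ |
| Alice | $m_Z=-1$ | $\theta^2+\theta m_X+\nu$ |
| Bob | $(Z,+1)$ | $1+\nu/3$ |
| Bob | $(Z,-1)$ | $\lvert z\rvert^2+\nu/3$ |
| Bob | $(X,b)$ | $b\operatorname{Re}z+\nu/3$ |
| Bob | $(Y,b)$ | $-b\operatorname{Im}z+\nu/3$ |

For fixed $t$ and large $n$, all weights lie in $(0,2)$. Each party accepts the block with probability $2^{-n}$ times the product of their $n$ weights.

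The message $T$ consists of the two decisions. We set $V=\beta$. We set $U=\alpha$ if both accept, and give $U$ a fixed value otherwise.

### 3.5 Security of One Block

**Proposition 3.** For each $S\in(2,2\sqrt2]$, there are $t$, $n$ and $\Delta>0$ such that

$$H(U|ET)-H(U|VT)\ge\Delta$$

for every symmetric state $\rho$ of value $S$, where $E$ purifies $\rho^{\otimes n}$.

**Proof.** We fix $t$ and let $n\to\infty$. All estimates are uniform in $\rho$.

*(i) Factoring the acceptance rules.* Define

$$L_+=\frac1{\sqrt2}\begin{pmatrix}1&1&0\\0&0&1\end{pmatrix},\qquad L_-=\frac1{\sqrt2}\begin{pmatrix}0&0&1\\1&-1&0\end{pmatrix},$$

and put $P_\pm=L_\pm^\dagger L_\pm$ and $F=L_+^\dagger L_-$. Direct multiplication gives

$$P_\pm=\sum_{m:\,m_Z=\pm1}M_m,\qquad F+F^\dagger=\sum_m m_XM_m .$$

Now define maps into direct sums,

$$L_\theta=\begin{pmatrix}L_++\theta L_-\\ \sqrt\nu\,I_R\end{pmatrix},\qquad J_z=\begin{pmatrix}\langle0|+z\langle1|\\ \sqrt\nu\,I_B\end{pmatrix}.$$

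Weighting Alice's effects $M_m$ by Table 1 and summing gives $L_\theta^\dagger L_\theta$. Doing the same for Bob's effects $(I+bk)/6$ gives $\frac13J_z^\dagger J_z$.

Let $\Psi$ purify $\rho$, and put $\chi(\theta,z)=(L_\theta\otimes J_z\otimes I)\Psi$. Given $\alpha,\beta,y$ and joint acceptance, Eve's unnormalized state is a partial trace of the vector $\chi(\theta,z)^{\otimes n}$, up to a common constant. We give her the whole vector, which can only help her.

*(ii) The inner products.* Write $K=\langle\chi(\theta',z')|\chi(\theta,z)\rangle$. Then

$$K=\operatorname{Tr}\rho\Big[\big(P_++\theta F+\theta'F^\dagger+\theta\theta'P_-+\nu\big)\otimes\big(|0\rangle\langle0|+z|0\rangle\langle1|+\bar z'|1\rangle\langle0|+\bar z'z|1\rangle\langle1|+\nu\big)\Big].$$

The first symmetry in (1) changes the signs of $F$ and $|0\rangle\langle1|$ and fixes $P_\pm$. Hence all terms of odd total degree in $\theta,\theta',z,\bar z'$ vanish.

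At $\nu=0$, the constant term is $p_0=(1-q)/2$. The coefficients of $\theta\theta'$ and $\bar z'z$ both equal $q/2=\lambda p_0$. Define $C$ and $D$ by

$$p_0C=\operatorname{Tr}\rho\,(F\otimes|1\rangle\langle0|),\qquad p_0D=\operatorname{Tr}\rho\,(F\otimes|0\rangle\langle1|).$$

The second symmetry in (1) maps each of these two operators to its adjoint, so $C$ and $D$ are real. The Cauchy–Schwarz inequality gives $|C|\le\lambda$. Also,

$$2p_0(C+D)=\operatorname{Tr}\rho\,[(F+F^\dagger)\otimes X]=1-2q,$$

so $C+D=1-\lambda$. With $\mu=\lambda+C$, we obtain

$$0\le\mu\le2\lambda,\qquad D=1-\mu .$$

The number $\mu$ depends on Eve's attack and is unknown to the parties.

Let $K_0=p_0+O(\nu)$ be the constant term of $K$, and put

$$Q=n\left[\lambda(\theta\theta'+\bar z'z)+C(\theta\bar z'+\theta'z)+D(\theta z+\theta'\bar z')\right].$$

The four variables are $O(n^{-7/16})$ and $\nu=n^{-1/4}$. Thus $K/K_0=1+Q/n+O(n^{-9/8})$, and

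$$(K/K_0)^n=\exp\!\big(Q+O(n^{-1/8})\big). \tag{2}$$

Set

$$\xi_{\alpha\beta y}=e^{-t^2-\lambda y^2/2}K_0^{-n/2}\,\chi(\theta,z)^{\otimes n}.$$

Up to a common factor, Eve's accepted state for the pair $(\alpha,\beta)$ is

$$\sigma_{\alpha\beta}=\int\pi_t(y)\,|\xi_{\alpha\beta y}\rangle\langle\xi_{\alpha\beta y}|\,dy .$$

Here and below, integrals run over $|y|\le n^{1/16}$.

*(iii) Bob's error.* When the primed and unprimed variables coincide,

$$Q=2\lambda t^2+\lambda y^2+2(1-\lambda)\alpha\beta t^2 .$$

By (2),

$$\operatorname{Tr}\sigma_{\alpha\alpha}\to1,\qquad\operatorname{Tr}\sigma_{\alpha,-\alpha}\to e^{-4(1-\lambda)t^2}.$$

The four traces therefore sum to less than 4 for large $n$. On accepted blocks,

$$\Pr[\alpha\ne\beta]\le e^{-4(1-\lambda)t^2}+o(1). \tag{3}$$

*(iv) Eve's error.* Rephase the vectors with $\beta=\alpha$ by setting $\tilde\xi_{\alpha y}=e^{i(\mu-D)t\alpha y}\xi_{\alpha\alpha y}$. For these vectors,

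$$Q=2\mu\alpha\alpha't^2+2Dt^2+\lambda yy'+it\left[\mu(\alpha'y-\alpha y')+D(\alpha y-\alpha'y')\right].$$

Equation (2) then gives

$$\langle\tilde\xi_{\alpha'y'}|\tilde\xi_{\alpha y}\rangle=\exp\!\Big(-2\mu t^2(1-\alpha\alpha')-\tfrac\lambda2(y-y')^2+i\mu t(\alpha+\alpha')(y-y')+O(n^{-1/8})\Big). \tag{4}$$

Define the mean vectors

$$\phi_\alpha=\int\pi_t(y)\,\tilde\xi_{\alpha y}\,dy .$$

By Cauchy–Schwarz, $\sigma_{\alpha\alpha}\ge|\phi_\alpha\rangle\langle\phi_\alpha|$.

The right side of (4) is bounded, so the truncation of the integrals contributes $o(1)$. The difference $y-y'$ is then normal with variance $2t^2$. With $\zeta=1+2\lambda t^2$, the Gaussian integrals give

$$\|\phi_\pm\|^2=\zeta^{-1/2}e^{-4\mu^2t^4/\zeta}+o(1),\qquad\langle\phi_-|\phi_+\rangle=\zeta^{-1/2}e^{-4\mu t^2}+o(1).$$

The limiting norms are bounded away from zero because $\mu\le2\lambda$.

Let $\{\Pi,I-\Pi\}$ be any measurement by which Eve guesses $\alpha=+1$ or $-1$. Inserting $\Pi+(I-\Pi)$ into $\langle\phi_-|\phi_+\rangle$ and applying Cauchy–Schwarz yields

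$$\langle\phi_-|\Pi|\phi_-\rangle+\langle\phi_+|(I-\Pi)|\phi_+\rangle\ge\frac{|\langle\phi_-|\phi_+\rangle|^2}{\|\phi_+\|^2+\|\phi_-\|^2}.$$

Dividing by the total trace, her error probability on accepted blocks satisfies

$$e_E\ge\tfrac18\zeta^{-1/2}\exp\!\Big(-8\mu t^2+\frac{4\mu^2t^4}{\zeta}\Big)-o(1)\ge\tfrac18\zeta^{-1/2}e^{-4\zeta}-o(1). \tag{5}$$

The last step uses $(\mu t^2-\zeta)^2\ge0$, and it removes all dependence on the attack.

*(v) Comparison.* The bound (5) is of order $t^{-1}e^{-8\lambda t^2}$. The binary entropy of the bound (3) is of order $t^2e^{-4(1-\lambda)t^2}$. Now

$$8\lambda<4(1-\lambda)\iff\lambda<\tfrac13\iff S>2 .$$

We may therefore fix $t$ so large that

$$\tfrac18\zeta^{-1/2}e^{-4\zeta}>h\big(e^{-4(1-\lambda)t^2}\big),\qquad e^{-4(1-\lambda)t^2}<\tfrac12 .$$

On accepted blocks, $H(\alpha|E)\ge H_{\min}(\alpha|E)=-\log(1-e_E)\ge e_E$ for Eve's best measurement. Fano's inequality gives $H(\alpha|\beta)\le h(\Pr[\alpha\ne\beta])$. For a sufficiently large fixed $n$, the difference of these entropies has a positive lower bound independent of $\rho$.

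Multiplying by the acceptance probability, which is positive and determined by $S$, gives $\Delta$. $\square$

### 3.6 Security against Coherent Attacks

The next proposition extends the Devetak–Winter rate [23] to all attacks in our model. It uses the postselection technique [24] in its fidelity-weighted form [25].

**Proposition 4.** Fix a block rule with finite alphabets. Suppose $H(U|ET)-H(U|VT)\ge\Delta>0$ for all symmetric states of value $S$ with $\langle e_0|\rho_R|e_0\rangle=1/2$. Then the conclusion of Theorem 1(a) holds for every $r<\Delta/n$.

**Proof.** The quantity $L=H(U|VT)$ depends only on $S$. Fix small $\gamma,\tau>0$. Let the hashes in Step 4 have $\lceil N'(L+\gamma)\rceil$ and $\lceil N'\gamma\rceil$ bits, and let $j$ be their total length. Take $\ell=\lfloor N'(\Delta-4\gamma)\rfloor-2$, so that

$$\ell+j\le N'(L+\Delta-2\gamma).$$

For small enough $\gamma,\tau$ and large $N$, we have $\ell\ge rN$.

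In an honest implementation, the relabelled records are independent and identically distributed. Hoeffding's inequality and Slepian–Wolf coding make the abort probability exponentially small. The second hash gives $\varepsilon_{\rm cor}\le2^{-N'\gamma}$. It remains to prove secrecy.

*Tools.* For $s\in(1,2]$, put $\kappa=(s-1)/s$. For a subnormalized classical–quantum state $\omega_{UE}$, define

$$\Lambda(\omega)=\inf_{\sigma_E}\big\|\sigma_E^{-\kappa/2}\,\omega\,\sigma_E^{-\kappa/2}\big\|_s ,$$

where the infimum is over states. For normalized $\omega$, this equals $2^{-\kappa H_s(U|E)}\le1$, with $H_s$ the optimized sandwiched Rényi conditional entropy. We use three facts.

- $\Lambda$ is homogeneous, monotone in the operator order, subadditive, and multiplicative on tensor products. Processing $E$ cannot increase it, and $H_s$ increases to $H$ as $s\downarrow1$ [26].
- Revealing a $j$-bit function of $U$ multiplies $\Lambda$ by at most $2^{\kappa j}$. To see this, choose $\sigma$ uniform on the added register.
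- Hashing to $\ell$ bits leaves secrecy error at most $2^{\kappa\ell+1}\Lambda(\omega)$ [27].

Let $\omega$ be the state of the string of symbols $U$ and Eve's information after Step 3, restricted to the event that Step 2 passes. The further restriction in Step 4 only decreases the state in the operator order. Therefore

$$\varepsilon_{\rm sec}\le2^{\kappa(\ell+j)+1}\Lambda(\omega). \tag{6}$$

*Reduction to product states.* After the random permutation, the state on $(RB)^N$ has a purification $\Omega$ in the symmetric subspace of $(\mathbb C^{36})^{\otimes N}$ [21]. We give Eve the purifying system. This subspace has dimension $d\le(N+1)^{35}$, and

$$\Omega=d\int\langle\psi^{\otimes N}|\Omega\rangle\,\psi^{\otimes N}d\psi$$

for the uniform measure on unit vectors. By Cauchy–Schwarz,

$$|\Omega\rangle\langle\Omega|\le d^2\int|\langle\psi^{\otimes N}|\Omega\rangle|^2\,(|\psi\rangle\langle\psi|)^{\otimes N}d\psi .$$

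On $\psi^{\otimes N}$, the test and the blocks are independent. Let $\rho$ be the $\Gamma$-average of the $RB$ marginal of $\psi$. Eve's information, including the labels $g$, can be obtained from a purification of $\rho$. Hence

$$\Lambda(\omega)\le d^2\sup_\psi\;|\langle\psi^{\otimes N}|\Omega\rangle|^2\,\Pr[\text{pass}\mid\psi]\;2^{-\kappa N'H_s(U|ET)_\rho}. \tag{7}$$

*Bounding the supremum.* Put $w=\langle e_0|\rho_R|e_0\rangle$. Call $\rho$ *compatible* if its failure probability is within $2\delta$ of $q$ and $|w-\frac12|\le\delta$.

By continuity and compactness, we can choose $\delta$ so that $H(U|ET)>L+\Delta-\gamma$ on all compatible states. By Dini's theorem, the same bound holds for $H_s$ whenever $s$ is close enough to 1.

If the failure probability is outside its window, $\Pr[\text{pass}\mid\psi]$ is exponentially small. If $w$ is outside its window, consider testing every qutrit for $e_0$. By Proposition 1, the outcomes on $\Omega$ are independent fair bits. Monotonicity of fidelity gives

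$$|\langle\psi^{\otimes N}|\Omega\rangle|\le\Big(\sqrt{w/2}+\sqrt{(1-w)/2}\Big)^N .$$

Every incompatible state thus contributes at most $2^{-c'N}$ to the supremum in (7) for large $N$, where $c'>0$ does not depend on $s$.

Finally, take $s$ close enough to 1 that also $\kappa(L+\Delta)\le c'/2$. Equations (6) and (7) give

$$\varepsilon_{\rm sec}\le2d^2\max\big\{2^{-\kappa\gamma N'},\,2^{-c'N/2}\big\},$$

which is exponentially small. $\square$

This completes the proof of Theorem 1.

### 3.7 A Protocol without Discarding

At large violations, a much simpler rule suffices. Bob measures only $Z$ or $X$, with equal probability. Up to a rotation, the four observables are then those of the example in [5]. Take $n=1$ and

$$U=b,\qquad V=m,\qquad T=k .$$

The key comes from Bob's outcomes, and every round outside the test is used.

**Theorem 2.** For $S\in(2,2\sqrt2]$, this protocol satisfies Theorem 1(a) at every positive rate below

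$$r(S)=h\!\left(\tfrac14\right)-h\!\left(\frac12-\frac{\sqrt{S^4-4S^2+32}}{16}\right)-h\!\left(\frac{4-S}8\right).$$

The function $r$ is increasing and is positive for $S\ge2.73$. At $S=2\sqrt2$ it equals $h(\frac14)-h(\frac{2-\sqrt2}4)\approx0.210$, and no post-processing of these records achieves a higher rate.

**Proof.** We apply Proposition 4. The reconciliation cost is $H(U|VT)=h(q)$. By symmetry, it suffices to bound $H(b|E)$ for $k=Z$.

Conjugate $\rho$ by the controlled unitary $\operatorname{diag}(I,Z,X)$, whose blocks correspond to $e_0,e_1,e_2$. The symmetries (1) become $I\otimes Z$ and $I\otimes X$. The state therefore becomes $G\otimes I/2$ for a qutrit state $G$. The constraints give

$$G_{00}=\tfrac12,\qquad G_{11}=G_{22}=\tfrac14,\qquad\operatorname{Re}G_{01}=\operatorname{Re}G_{02}=\frac S8 .$$

Positivity of $G$ on the vector $(-S/2,1,1)$ implies $\operatorname{Re}G_{12}\ge(S^2-4)/16$. Consequently,

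$$u^2:=|G_{02}|^2+|G_{12}|^2\ge\frac{S^2}{64}+\frac{(S^2-4)^2}{256}.$$

Since $E$ purifies $\rho$, the entropy $H(b|E)$ is the relative entropy between $\rho$ and its dephasing in Bob's $Z$ basis. In the new frame this is $D(G\|G')$, where $G'$ is $G$ with the entries $02,20,12,21$ set to zero.

In the span of $e_0,e_1$, let $f$ be the unit vector along $(G_{02},G_{12})$ and let $f_\perp$ be a unit vector orthogonal to it. Apply the channel with Kraus operators $|0\rangle\langle f|+|1\rangle\langle e_2|$ and $|0\rangle\langle f_\perp|$. It maps

$$G\mapsto\begin{pmatrix}3/4&u\\u&1/4\end{pmatrix},\qquad G'\mapsto\begin{pmatrix}3/4&0\\0&1/4\end{pmatrix}.$$

Data processing gives

$$H(b|E)\ge h\!\left(\tfrac14\right)-h\!\left(\tfrac12-\sqrt{\tfrac1{16}+u^2}\right).$$

Substituting the bound on $u^2$ proves the rate. Both subtracted entropies in $r(S)$ decrease with $S$, and $r(2.73)\approx0.01$.

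For optimality, let Eve supply half of $\Phi$ and leave the channel alone. The key rate is at most the conditional mutual information of the two records given $E$ [28]. Given $m$, Bob and Eve are independent, so this bound equals $H(b|kE)-H(b|km)$. Given $(k,b)$, Eve's qubit has Bloch length $1/2$, so $H(b|kE)=h(1/4)$. The upper bound is therefore $r(2\sqrt2)$. $\square$

### 3.8 Short Note: Key Rate and Loss

Theorem 1 determines a threshold. Near $S=2$, its blocks are long and rarely accepted, so its rate is positive but far too small for practical use.

The threshold is unaffected by loss, provided Bob's detection probability does not depend on his setting. Proposition 3 does not use the condition $\langle e_0|\rho_R|e_0\rangle=1/2$. For that block rule, the proof of Proposition 4 therefore applies to an arbitrary state on $(RB)^N$, including the state conditioned on Bob's announced detections. It suffices that the failure probability among detected rounds is below $1/4$.

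## 4. Conclusion

When Alice only makes one projective measurement on a system supplied by Eve, and Bob measures a trusted qubit, the time-like Bell-CHSH bound is exactly the boundary of secure key distribution. Every violation yields a composably secure key through two-way classical communication, with no basis matching. Without a violation, Eve can reproduce the data by measuring and resending. At large violations, a protocol that keeps every untested round has an explicit rate, which is optimal for its measurements at $S=2\sqrt2$.

Two questions remain open. One is the optimal rate between the threshold and maximal violation. The other is whether $S=2$ can be reached without Bob's $Y$ measurement, which plays no part in the test but supplies the dephasing in Proposition 3.

## References

1. C. H. Bennett and G. Brassard, Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing, 175 (1984).
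2. A. K. Ekert, Phys. Rev. Lett. 67, 661 (1991).
3. Č. Brukner, S. Taylor, S. Cheung and V. Vedral, arXiv:quant-ph/0402127.
4. A. Shenoy H., S. Aravinda, R. Srikanth and D. Home, arXiv:1310.0438.
5. R. P. Sandhir, *State-Independent Quantum Key Distribution with Two-Way Classical Communication*, arXiv:1901.01233.
6. Y. Zhao, B. Qi and H.-K. Lo, Phys. Rev. A 77, 052327 (2008).
7. M. Pawłowski and N. Brunner, arXiv:1103.4105; E. Woodhead and S. Pironio, arXiv:1507.02889.
8. A. Mishra, M. Masini, M. Balanzó-Juandó, A. Tavakoli and S. Pironio, arXiv:2610.37296.
9. U. M. Maurer, IEEE Trans. Inf. Theory 39, 733 (1993).
10. D. Gottesman and H.-K. Lo, IEEE Trans. Inf. Theory 49, 457 (2003); H. F. Chau, Phys. Rev. A 66, 060302 (2002).
11. S. Sun, D. Bhatti and D. Elkouss, arXiv:2611.37185.
12. A. Mishra and A. Senthilkumar, arXiv:2612.06566.
13. Z. Shi, X. Ling, Q. Gu, Z. Du and X. Ma, arXiv:2612.15380.
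14. M. Farkas, M. Balanzó-Juandó, K. Łukanowski, J. Kołodyński and A. Acín, Phys. Rev. Lett. 127, 050503 (2021).
15. C. H. Bennett, G. Brassard and N. D. Mermin, Phys. Rev. Lett. 68, 557 (1992).
16. R. Derka, V. Bužek and A. K. Ekert, Phys. Rev. Lett. 80, 1571 (1998).
17. V. Scarani, A. Acín, G. Ribordy and N. Gisin, Phys. Rev. Lett. 92, 057901 (2004).
18. M. Navascués, J. Bae, J. I. Cirac, M. Lewenstein, A. Sanpera and A. Acín, arXiv:quant-ph/0405047.
19. B. Kraus, N. Gisin and R. Renner, Phys. Rev. Lett. 95, 080501 (2005).
20. M. Guţă and J. Kahn, Phys. Rev. A 73, 052108 (2006).
21. R. Renner, *Security of Quantum Key Distribution*, arXiv:quant-ph/0512258.
22. M. Curty, M. Lewenstein and N. Lütkenhaus, Phys. Rev. Lett. 92, 217903 (2004).
23. I. Devetak and A. Winter, Proc. R. Soc. A 461, 207 (2005).
24. M. Christandl, R. König and R. Renner, Phys. Rev. Lett. 102, 020504 (2009).
25. C. Lancien and A. Winter, arXiv:1605.09013.
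26. M. Tomamichel, *Quantum Information Processing with Finite Resources*, Springer (2016), Chapters 4 and 5.
27. F. Dupuis, IEEE Trans. Inf. Theory 69, 7784 (2023).
28. M. Christandl, A. Ekert, M. Horodecki, P. Horodecki, J. Oppenheim and R. Renner, *Unifying Classical and Quantum Key Distillation*, Proc. TCC 2007, 456.
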